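\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\wolff}{{\bf W}_{\frac{1}{p},p}^{\mu}}

\title[A short proof of the gradient potential estimate]{A short proof of the gradient estimate via non-linear potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the pointwise gradient bound via Wolff potentials for $p$-Laplacean type equations with measure data, $p\geq 2$. It uses neither excess decay estimates nor H\"older continuity theory. Their place is taken by a sub-mean value inequality for the gradient, which holds with constant one in an equivalent $L^1$-norm.
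\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Kilpel\"ainen \& Mal\'y \cite{KM}, and then Trudinger \& Wang \cite{TW}, bounded solutions to $p$-Laplacean type equations pointwise by a Wolff potential of the right-hand side. Duzaar \& Mingione \cite[Theorem 1.1]{DM} obtained the corresponding bound for the gradient. Their proof, like all the later ones we know for $p>2$, passes through a sharp quantitative form of the $C^{1,\alpha}$-theory of degenerate equations. The purpose of this paper is to show that {\em this theory is not needed}. The gradient bound follows from the local maximum principle for linear uniformly elliptic equations, two elementary comparison estimates and a telescoping sum.

\subsection{The estimate}
Let $\Omega\subset\er^n$ be open, let $n\geq2$, $p\geq 2$ and $s\geq 0$, and write
$$|z|_s:=(|z|^2+s^2)^{\frac12}\qquad\mbox{for } z\in\er^n\,.$$
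We deal with the equation
\begin{equation}\label{eq}
-\divo a(x,Du)=\mu\qquad\mbox{in }\Omega\,,
\end{equation}
where $\mu$ is a signed Radon measure of finite mass. The field $a\colon\Omega\times\er^n\to\er^n$ is continuous and of class $C^1$ in the second variable. For all $x,y\in\Omega$ and $z,\lambda\in\er^n$ it satisfies
\begin{equation}\label{asp}
\left\{
\begin{array}{c}
|a(x,z)|+|a_z(x,z)|\,|z|_s\leq L|z|_s^{p-1}\\[4pt]
\nu|z|_s^{p-2}|\lambda|^2\leq\langle a_z(x,z)\lambda,\lambda\rangle\\[4pt]
|a(x,z)-a(y,z)|\leq L_1\omega(|x-y|)\,|z|_s^{p-1}\,.
\end{array}\right.
\end{equation}
Here $\nu,L,L_1$ are positive constants and $\omega\colon[0,\infty)\to[0,1]$ is non-decreasing. As in \cite{DM}, it is a standing assumption that
\begin{equation}\label{dini}
d(R):=\int_0^R[\omega(\varrho)]^{\frac2p}\,\frac{d\varrho}{\varrho}<\infty\,.
\end{equation}
The relevant Wolff potential is
$$
\wolff(x_0,R):=\int_0^R\left(\frac{|\mu|(B(x_0,\varrho))}{\varrho^{n-1}}\right)^{\frac1{p-1}}\frac{d\varrho}{\varrho}\,.
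$$

\begin{theorem}[Duzaar \& Mingione]\label{main}
Assume \eqref{asp} and \eqref{dini}, and let $u\in W^{1,p}_{\loc}(\Omega)$ be a weak solution to \eqref{eq}. There are a constant $c\equiv c(n,p,\nu,L)$ and a radius $\tilde R\equiv\tilde R(n,p,\nu,L,L_1,\omega(\cdot))>0$ such that
\begin{equation}\label{est}
|Du(x_0)|\leq c\fint_{B(x_0,R)}(|Du|+s)\,dx+c\,\wolff(x_0,2R)
\end{equation}
for every Lebesgue point $x_0$ of $Du$ and every $R\leq\tilde R$ with $B(x_0,2R)\subseteq\Omega$. If $a(\cdot)$ does not depend on $x$, one can take $\tilde R=\infty$.
\end{theorem}

For $u\in C^1(\Omega)$ every point is a Lebesgue point of $Du$. Hence the statement contains \cite[Theorem 1.1]{DM}, with the same dependence of the constants. The parabolic results of \cite{DM} are not considered here.

\subsection{The method and related results}
The model for the proof is the Poisson equation $-\triangle u=\mu$. If $v$ is harmonic then $|Dv|$ is subharmonic, so its averages do not increase as the ball shrinks. Comparing $u$ with its harmonic replacement gives
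$$
\fint_{B_{r/2}}|Du|\,dx\leq\fint_{B_r}|Du|\,dx+c\,\frac{|\mu|(B_r)}{r^{n-1}}\,,
$$
and summation over dyadic radii gives \eqref{est}. For a non-linear equation the usual estimates put a large constant in front of the average on the right, and the iteration fails.

In \cite{DM} this is overcome by iterating the excess $\fint_{B_r}|Du-(Du)_{B_r}|\,dx$. That requires a decay estimate in $L^1$ for the excess of solutions to the homogeneous equation, which is proved there through the degenerate/non-degenerate alternative of \cite{DiB,Lieb}. Excess decay estimates also underlie the Riesz potential bound of Kuusi \& Mingione \cite{KuM,Guide} and the results for $p<2$ in \cite{NP,DZ}. The Riesz bound is stronger than \eqref{est} when $p>2$, and we do not recover it.

We keep the argument for the Poisson equation and change the average instead. For a large fixed constant $\Lambda$, and $f\geq0$, let
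\begin{equation}\label{norm}
N_r(f):=\inf_{k\geq0}\left\{k+\Lambda\fint_{B_r}(f-k)_+\,dx\right\}.
\end{equation}
This quantity is comparable to the average of $f$, and it never exceeds the supremum of $f$. We show that solutions to $\divo a(x_0,Dv)=0$ satisfy
$$
N_{r/2}(|Dv|_s)\leq\sup_{B_{r/2}}|Dv|_s\leq N_r(|Dv|_s)\,,
$$
{\em with constant one}. The comparison errors can then simply be added up.

Several ingredients have a history.
\begin{itemize}
\item Raising a level by an average of the part of the function above it, as in \eqref{norm}, is the mechanism of the iteration in \cite{KM}. It was applied to the gradient by Mingione \cite{Min} for $p=2$, by means of fractional Caccioppoli inequalities, and in \cite{DMlip}, with a potential of $|\mu|^2$.
\item The closest strategy is that of He \cite{He} and Liu \& Ma \& Zang \cite{LMZ} for $k$-Hessian equations. They sum over scales a Lipschitz stability estimate with coefficient one. Their estimate comes from a two-point maximum principle and measures the error in the supremum norm. Proposition \ref{key} is a counterpart for divergence form equations, with a different proof and with the error measured in $L^1$.
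\item The subsolution property of $|Dv|_s^p$ is the classical computation of Bernstein and Uhlenbeck \cite{U}.
\item The two comparison problems are those of \cite{DM}, and the first comparison estimate rests on an idea of Boccardo \& Gallou\"et \cite{BG}. We give short direct proofs of both estimates, without Gehring's lemma.
\end{itemize}

\subsection{Plan of the paper}
Section \ref{not} fixes the notation. Section \ref{ell} contains the whole proof of Theorem \ref{main}. Section \ref{ext}, which is not needed for that proof, covers plain Dini coefficients and very weak solutions.

\section{Notations}\label{not}
Unless otherwise stated, $c$ denotes a positive constant depending only on $n,p,\nu,L$, which may change at each occurrence. We write $B_r\equiv B(x_0,r)$ and $t_+:=\max\{t,0\}$. The symbol $\fint$ denotes an average and $\sup$ an essential supremum. The function $z\mapsto|z|_s$ is $1$-Lipschitz, and $\max\{|z|,s\}\leq|z|_s\leq|z|+s$.

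A weak solution satisfies $\int\langle a(x,Du),D\varphi\rangle\,dx=\int\varphi\,d\mu$ for all $\varphi\in C_0^\infty(\Omega)$. If $B_r\Subset\Omega$, every bounded $\varphi\in W^{1,p}_0(B_r)$ is a $W^{1,p}$-limit of functions in $C^\infty_0(B_r)$ that are bounded by $\sup|\varphi|$. For such $\varphi$ we therefore have
\begin{equation}\label{weak}
\left|\int_{B_r}\langle a(x,Du),D\varphi\rangle\,dx\right|\leq|\mu|(B_r)\sup_{B_r}|\varphi|\,.
\end{equation}
Passing from $u$ to $y\mapsto u(x_0+ry)/r$ turns $B_r$ into the unit ball. It preserves $\nu,L,s$ and the values of the gradient, and it turns $|\mu|(B_r)$ into $r^{1-n}|\mu|(B_r)$. This is what we mean by reducing to $r=1$.

\section{Elliptic estimates}\label{ell}

\subsection{Basic preliminaries}
Integrating \eqref{asp}$_2$ along a segment gives the standard inequalities
\begin{equation}\label{mon}
|z_1-z_2|^p\leq(|z_1|_s+|z_2|_s)^{p-2}|z_1-z_2|^2\leq c\langle a(x,z_1)-a(x,z_2),z_1-z_2\rangle\,.
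\end{equation}
Taking $z_2=0$, and using \eqref{asp}$_1$ and Young's inequality, we get
\begin{equation}\label{coer}
|z|_s^p\leq c\langle a(x,z),z\rangle+cs^p\,.
\end{equation}
In particular, the Dirichlet problems below are uniquely solvable by the theory of monotone operators. We quote two textbook facts from regularity theory.

\smallskip
\noindent{\bf (A)} {\em The local maximum principle} \cite[Theorem 4.1]{HL}. Let $A$ be a measurable matrix field on $B_1$ with $\nu|\lambda|^2\leq\langle A\lambda,\lambda\rangle$ and $|A|\leq L$. Let $f\in W^{1,2}_{\loc}(B_1)$ satisfy $\int\langle A\,Df,D\eta\rangle\,dx\leq0$ for all non-negative $\eta\in C_0^\infty(B_1)$. Then, for $t>0$ and $0<\varrho<\sigma\leq1$,
$$
\sup_{B_\varrho}f_+\leq c(n,\nu,L,t,\varrho,\sigma)\left(\int_{B_\sigma}f_+^t\,dx\right)^{\frac1t}.
$$

\noindent{\bf (B)} {\em Differentiability in the non-degenerate case} \cite[Chapter 4]{LU}, \cite[Chapter 8]{G}. If $b\equiv b(z)$ satisfies \eqref{asp} with $s>0$, then every weak solution $v\in W^{1,p}(B_1)$ to $\divo b(Dv)=0$ belongs to $W^{1,\infty}_{\loc}(B_1)\cap W^{2,2}_{\loc}(B_1)$.

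\smallskip
Fact (B) serves only to justify one differentiation. No estimate is taken from it.

\subsection{A sub-mean value inequality with constant one}

\begin{prop}\label{key}
There is $\Lambda\equiv\Lambda(n,p,\nu,L)\geq1$ such that every weak solution $v\in W^{1,p}(B_r)$ to $\divo a(x_0,Dv)=0$ satisfies
\begin{equation}\label{level}
\sup_{B_{r/2}}|Dv|_s\leq k+\Lambda\fint_{B_r}(|Dv|_s-k)_+\,dx\qquad\mbox{for every }k\geq0\,.
\end{equation}
\end{prop}

\begin{proof}
We reduce to $r=1$ and put $b:=a(x_0,\cdot)$ and $g:=|Dv|_s$. In the first two steps we assume $s>0$.

{\em Step 1: A subsolution.} By (B) we have $g^p\in W^{1,2}_{\loc}(B_1)$, and we may differentiate the equation to obtain $\divo(b_z(Dv)DD_iv)=0$. Test this with $\eta D_iv$, where $0\leq\eta\in C_0^\infty(B_1)$, and sum over $i$. Since $p\sum_iD_iv\,DD_iv=g^{2-p}D(g^p)$, the result is
$$
\int_{B_1}\langle A\,D(g^p),D\eta\rangle\,dx=-p\sum_{i=1}^n\int_{B_1}\eta\,\langle b_z(Dv)DD_iv,DD_iv\rangle\,dx\leq0\,,
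$$
where $A:=g^{2-p}b_z(Dv)$. By \eqref{asp} this matrix field is as required in (A). Thus (A) applies to $g^p$ minus any constant.

{\em Step 2: Two applications of the maximum principle.} Let
$$m:=\fint_{B_1}(g-k)_+\,dx\,,\qquad\ell:=k+m\,,$$
so that $0<\fint_{B_1}g\,dx\leq\ell$. By (A) with $f=g^p$ and $t=1/p$ we have $g\leq c\ell$ in $B_{3/4}$. Consequently
$$
\ell^{p-1}(g-\ell)_+\leq(g^p-\ell^p)_+\leq c\,\ell^{p-1}(g-\ell)_+\qquad\mbox{in }B_{3/4}\,.
$$
Now (A) with $f=g^p-\ell^p$ and $t=1$ gives, after division by $\ell^{p-1}$,
$$
\sup_{B_{1/2}}(g-\ell)_+\leq c\int_{B_{3/4}}(g-\ell)_+\,dx\leq cm\,.
$$
Hence $g\leq k+(1+c)m$ in $B_{1/2}$, which is \eqref{level}.

{\em Step 3: The case $s=0$.} For $\ep>0$ let $b_\ep(z):=b(z)+\theta z$, where $\theta:=\ep^{p-2}$ if $p>2$ and $\theta:=0$ if $p=2$. This field satisfies \eqref{asp} with $s=\ep$, and with constants depending only on $n,p,\nu,L$. Let $v_\ep\in v+W_0^{1,p}(B_1)$ solve $\divo b_\ep(Dv_\ep)=0$. By \eqref{mon} for $b_\ep$ and the two equations,
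\begin{align*}
\int_{B_1}|Dv_\ep-Dv|^p\,dx&\leq c\int_{B_1}\langle b_\ep(Dv_\ep)-b_\ep(Dv),Dv_\ep-Dv\rangle\,dx\\
&=-c\,\theta\int_{B_1}\langle Dv,Dv_\ep-Dv\rangle\,dx\,.
\end{align*}
H\"older's inequality shows that $Dv_\ep\to Dv$ in $L^p(B_1)$ as $\ep\to0$. Inequality \eqref{level} holds for $|Dv_\ep|_\ep$ with $\Lambda$ independent of $\ep$, and it passes to the limit along an a.e.\ convergent subsequence.
\end{proof}

From now on $N_r$ is defined by \eqref{norm} with this value of $\Lambda$. Then \eqref{level} reads
\begin{equation}\label{one}
\sup_{B_{r/2}}|Dv|_s\leq N_r(|Dv|_s)\,.
\end{equation}
For non-negative $f,g\in L^1(B_r)$ we have
\begin{equation}\label{N1}
\fint_{B_r}f\,dx\leq N_r(f)\leq\min\left\{\Lambda\fint_{B_r}f\,dx\,,\ \sup_{B_r}f\right\}
\end{equation}
and
\begin{equation}\label{N2}
N_r(f)\leq N_r(g)+\Lambda\fint_{B_r}|f-g|\,dx\,.
\end{equation}
Indeed, the lower bound in \eqref{N1} follows from $f\leq k+(f-k)_+$, and the upper bounds from the choices $k=0$ and $k=\sup f$. Inequality \eqref{N2} follows from $(f-k)_+\leq(g-k)_++|f-g|$.

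\begin{remark}
Up to normalization, $N_r$ is the classical $K$-functional of the couple $(L^1,L^\infty)$. It equals the largest average of $f$ over subsets of $B_r$ of measure $|B_r|/\Lambda$; see \cite[Chapter 2]{BS}. We do not use this description.
\end{remark}

\subsection{Comparison estimates}\label{comp}
Let $u$ be as in Theorem \ref{main} and let $B_r\Subset\Omega$. Define $w\in u+W^{1,p}_0(B_r)$ and $v\in w+W_0^{1,p}(B_{r/2})$ by
$$
\divo a(x,Dw)=0\ \mbox{ in }B_r\,,\qquad\quad\divo a(x_0,Dv)=0\ \mbox{ in }B_{r/2}\,,
$$
and set
$$
\delta(r):=\left(\frac{|\mu|(B_r)}{r^{n-1}}\right)^{\frac1{p-1}}.
$$

\begin{lemma}\label{measure}
We have $\displaystyle\fint_{B_r}|Du-Dw|\,dx\leq c\,\delta(r)$.
\end{lemma}

\begin{proof}
We reduce to $r=1$. Put $f:=u-w$, $m:=\int_{B_1}|Df|\,dx$ and $\gamma:=n/(n-1)$. We may assume $m>0$. The function
$$\varphi:=\int_0^{f}(1+|\tau|/m)^{-\gamma}\,d\tau$$
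belongs to $W_0^{1,p}(B_1)$ and satisfies $|\varphi|\leq(n-1)m$. Using it in \eqref{weak} and in the equation for $w$, we get from \eqref{mon}
$$
\int_{B_1}\frac{|Df|^p}{(1+|f|/m)^\gamma}\,dx\leq c\,m\,|\mu|(B_1)\,.
$$
Sobolev's inequality gives $\|f\|_{L^\gamma(B_1)}\leq cm$. Since $p-1\geq1$, H\"older's inequality now yields
$$
m^p\leq c\,m\,|\mu|(B_1)\left(\int_{B_1}(1+|f|/m)^{\frac{\gamma}{p-1}}\,dx\right)^{p-1}\leq c\,m\,|\mu|(B_1)\,.\qedhere
$$
\end{proof}

\begin{lemma}\label{freeze}
The function $E:=(|Dw|_s+|Dv|_s)^{\frac{p-2}{2}}|Dw-Dv|$ satisfies
$$
\fint_{B_{r/2}}E^2\,dx\leq c\,[L_1\omega(r)]^2\left(\fint_{B_r}|Dw|_s\,dx\right)^p.
$$
\end{lemma}

\begin{proof}
{\em Step 1: Freezing.} Test the equations for $w$ and $v$ with $w-v$. By \eqref{mon} and \eqref{asp}$_3$,
\begin{align*}
\fint_{B_{r/2}}E^2\,dx&\leq c\fint_{B_{r/2}}\langle a(x_0,Dw)-a(x,Dw),Dw-Dv\rangle\,dx\\
&\leq cL_1\omega(r)\fint_{B_{r/2}}|Dw|_s^{\frac p2}E\,dx\,.
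\end{align*}
By the Cauchy--Schwarz inequality it remains to prove that
\begin{equation}\label{rev}
\left(\fint_{B_{r/2}}|Dw|_s^p\,dx\right)^{\frac1p}\leq c\fint_{B_r}|Dw|_s\,dx\,.
\end{equation}

{\em Step 2: Proof of \eqref{rev}.} We reduce to $r=1$ and subtract from $w$ its average over $B_1$. All norms below are taken on $B_1$. Choose $\eta\in C_0^\infty(B_1)$ with $0\leq\eta\leq1$, $|D\eta|\leq4$ and $\eta=1$ on $B_{1/2}$. Put $h:=n+p$ and $f:=\eta^hw$. Testing the equation for $w$ with $\eta^{hp}w$, and using \eqref{coer} and \eqref{asp}$_1$, gives
$$
\int_{B_1}(\eta^h|Dw|_s)^p\,dx\leq c\int_{B_1}(\eta^h|Dw|_s)^{p-1}\eta^{h-1}|w|\,dx+cs^p\,.
$$
By Young's inequality and the product rule, $\|Df\|_{L^p}\leq c\|\eta^{h-1}w\|_{L^p}+cs$.

Now $\eta^{h-1}|w|=|f|^{1-1/h}|w|^{1/h}$, and the exponent $q:=p(h-1)/n$ satisfies
$$
\frac1p=\frac{1-1/h}{q}+\frac1h\,,\qquad\quad0<\frac1p-\frac1q=\frac{p-1}{p(h-1)}<\frac1n\,.
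$$
The inequalities of H\"older and Sobolev therefore give
$$
\|Df\|_{L^p}\leq c\|f\|_{L^q}^{1-\frac1h}\|w\|_{L^1}^{\frac1h}+cs\leq c\|Df\|_{L^p}^{1-\frac1h}\|w\|_{L^1}^{\frac1h}+cs\,.
$$
By the inequalities of Young and Poincar\'e, $\|Df\|_{L^p}\leq c\|Dw\|_{L^1}+cs$. Since $f=w$ on $B_{1/2}$, this proves \eqref{rev}.
\end{proof}

We have $|Dw-Dv|^p\leq E^2$ by \eqref{mon}. The two lemmas thus combine to give
\begin{equation}\label{uv}
\fint_{B_{r/2}}|Du-Dv|\,dx\leq c\,\delta(r)+c\,[L_1\omega(r)]^{\frac2p}\left(\fint_{B_r}|Du|_s\,dx+\delta(r)\right).
\end{equation}

\subsection{Proof of the main estimate}

\begin{proof}[Proof of Theorem \ref{main}]
{\em Step 1: Almost monotonicity.} Let $r\leq R$ and let $v$ be as in Section \ref{comp}. Put $e:=\Lambda\fint_{B_{r/2}}|Du-Dv|\,dx$. We apply \eqref{N2} and \eqref{N1} on $B_{r/4}$, and then \eqref{one} and \eqref{N2} on $B_{r/2}$:
\begin{equation}\label{chain}
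\begin{split}
N_{r/4}(|Du|_s)&\leq\sup_{B_{r/4}}|Dv|_s+2^ne\\
&\leq N_{r/2}(|Dv|_s)+2^ne\leq N_{r/2}(|Du|_s)+(2^n+1)e\,.
\end{split}
\end{equation}
For $j\geq0$ let
$$r_j:=2^{-j}R\,,\quad n_j:=N_{r_j}(|Du|_s)\,,\quad\delta_j:=\delta(r_j)\,,\quad\ep_j:=[L_1\omega(r_j)]^{\frac2p}\,.$$
By \eqref{chain}, \eqref{uv} and \eqref{N1} there is $c_1\equiv c_1(n,p,\nu,L)$ such that
\begin{equation}\label{rec}
n_{j+2}\leq n_{j+1}+c_1\delta_j+c_1\ep_j(n_j+\delta_j)\,.
\end{equation}

{\em Step 2: Summation.} Comparing the $j$-th term of each series with an integral over $(r_j,2r_j)$ gives
\begin{equation}\label{sums}
\sum_{j=0}^\infty\delta_j\leq c\,\wolff(x_0,2R)\,,\qquad\quad\sum_{j=0}^\infty\ep_j\leq\frac{L_1^{2/p}d(2R)}{\log2}\,.
\end{equation}
Choose $\tilde R$ so that $c_1\sum_j\ep_j\leq1/2$ whenever $R\leq\tilde R$. If $a(\cdot)$ does not depend on $x$, we take $\omega\equiv0$ and no restriction on $R$ arises.

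Fix $J\geq1$ and let $M:=\max\{n_0,\dots,n_J\}$, which is finite. Summing \eqref{rec} we find
$$
M\leq\max\{n_0,n_1\}+(c_1+1)\sum_{j=0}^J\delta_j+\frac M2\,.
$$
We absorb the last term and use \eqref{N1} on both sides. This gives
\begin{equation}\label{final}
\fint_{B_{r_J}}|Du|\,dx\leq c\fint_{B_R}(|Du|+s)\,dx+c\sum_{j=0}^J\delta_j\,.
\end{equation}
Letting $J\to\infty$ and recalling \eqref{sums}, we obtain \eqref{est}.
\end{proof}

\section{Dini coefficients, and very weak solutions}\label{ext}

\subsection{Dini coefficients}
Later works such as \cite{Stein,DZ} assume only that
\begin{equation}\label{dini1}
\int_0^R\omega(\varrho)\,\frac{d\varrho}{\varrho}<\infty\,,
\end{equation}
which is weaker than \eqref{dini} when $p>2$. A small change in the proof covers this case too.

\begin{theorem}
Theorem \ref{main} remains true with \eqref{dini1} in place of \eqref{dini}.
\end{theorem}

\begin{proof}
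Fix $J\geq1$ and let
$$
K:=\max_{0\leq j\leq J}\left(\fint_{B_{r_j}}|Du|_s\,dx+\delta_j\right),\qquad G(z):=\max\{|z|_s,K/2\}\,.
$$
We may assume $K>0$. By \eqref{N1} and the monotonicity of $N_r(f)$ in $f$, inequality \eqref{one} also holds for $G(Dv)$. The function $G$ is $1$-Lipschitz. Moreover
$$|G(Dw)-G(Dv)|\leq(K/2)^{1-\frac p2}E\,,$$
because the left-hand side vanishes unless $|Dw|_s+|Dv|_s\geq K/2$. For $r=r_j$ with $j\leq J$, Lemmas \ref{measure} and \ref{freeze} therefore give
$$
\fint_{B_{r/2}}|G(Du)-G(Dv)|\,dx\leq c\,\delta_j+cL_1\omega(r_j)K\,.
$$
Redefine $n_j:=N_{r_j}(G(Du))$. The argument for \eqref{chain} now yields
$$n_{j+2}\leq n_{j+1}+c\,\delta_j+cL_1\omega(r_j)K\,.$$
The choice $k=K/2$ in \eqref{norm} shows that $n_0$ and $n_1$ are at most $K/2+c\fint_{B_R}|Du|_s\,dx$. Summing, and using \eqref{N1}, we get
$$
K\leq\frac K2+c\fint_{B_R}|Du|_s\,dx+c\sum_{j=0}^J\delta_j+cL_1K\sum_{j=0}^\infty\omega(r_j)\,.
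$$
By \eqref{dini1} we can choose $\tilde R$ so that the last term is at most $K/4$ for $R\leq\tilde R$. Then \eqref{final} follows, and with it \eqref{est}.
\end{proof}

\subsection{Very weak solutions}
Extend $\mu$ by zero outside $\Omega$ and let $\mu_h$ be its standard mollifications. Suppose that $u_h\in W^{1,p}_{\loc}(\Omega)$ solves \eqref{eq} with datum $\mu_h$, and that $Du_h\to Du$ in $L^1_{\loc}(\Omega)$. This is the setting of the solutions obtained by limit of approximations in \cite{BG} and \cite[Section 5]{DM}.

Inequality \eqref{final} involves only finitely many balls, and $\limsup_h|\mu_h|(B_{r_j})\leq|\mu|(\overline{B_{r_j}})$. Hence it holds for $u$, with closed balls in the definition of $\delta_j$. The first inequality in \eqref{sums} is unaffected by this change, since $\overline{B_{r_j}}\subset B_\varrho$ for $\varrho>r_j$. Therefore \eqref{est} holds at every Lebesgue point of $Du$ for these solutions as well.

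\end{document}
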